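\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[textwidth=15.5cm,textheight=23cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\rk}{rank}

\title{A short proof of Monsky's nodal cubic conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35. Secondary 13D40, 13C14, 14H60}
\keywords{Hilbert--Kunz function, nodal cubic, syzygy bundle,
maximal Cohen--Macaulay module, corner power}

\begin{document}

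\begin{abstract}
We give a short proof of the formula, conjectured by Monsky and first
proved by Truong, for the colength of $(x^q,y^q,z^q,h^j)$ in
characteristic two, where $h=x^3+y^3+xyz$. The successive differences of
these colengths are governed by syzygy bundles on the reduced cubic $h=0$.
Appending the binary digit $0$ to $j$ pulls the bundle back by Frobenius.
We show that appending the digit $1$ does the same after conjugation by the
syzygy operator, which is an involution. One explicit presentation computes
this involution on all the bundles that occur, and Monsky's recursion
follows.
\end{abstract}
\maketitle

\section{Introduction}

For an ideal $I$ in a ring of characteristic $p$ and a power $q$ of $p$,
write $I^{[q]}=(f^q: f\in I)$. If $(A,\m)$ is Noetherian and local, the
length of $A/\m^{[q]}$ is asymptotic to a constant times $q^{\dim A}$, and
the constant is the Hilbert--Kunz multiplicity of $A$ \cite{Mon83}. As a
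candidate for an irrational multiplicity, Monsky proposed the hypersurface
$x_1x_2+h=0$ over a field $k$ of characteristic two, where
$h=x^3+y^3+xyz$ \cite{Mon08}. Its multiplicity is determined by the numbers
\[
 E_q(j)=\dim_k k[x,y,z]/(x^q,y^q,z^q,h^j),\qquad q=2^e,\quad j\ge0 .
\]
The case $j=1$ was known from work of Pardue and of Buchweitz and Chen
\cite{BC}.

Monsky predicted all the other values in terms of functions
$\phi_0,\phi_1,\dots$ on the dyadic rationals of $[0,1]$
\cite[Definition~2.2 and Conjecture~2.3]{M09}. Let $\epsilon(t)=t(1-t)$,
and let $(T_i\phi)(t)=\phi((i+t)/2)$ for $i=0,1$. The $\phi_m$ are defined
by induction on the denominator from $\phi_m(0)=\phi_m(1)=0$ and
\begin{equation}\label{rules}
\begin{array}{c|cc}
 &8T_0\phi_m&8T_1\phi_m\\ \hline
 m=0&\phi_1+3t&\phi_0+3(1-t)\\
 m>0\text{ even}&\phi_{m+1}+(4m+3)t&\phi_{m-1}+\epsilon+(4m+3)(1-t)\\
 m\text{ odd}&\phi_{m-1}+\epsilon+(4m+3)t&\phi_{m+1}+(4m+3)(1-t).
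\end{array}
\end{equation}
The prediction was recently confirmed by Truong \cite[Theorem~1]{Tru}. The
purpose of this paper is to give a simpler proof.

\begin{mainresult}[Monsky's conjecture; Truong]\label{main}
Over any field $k$ of characteristic two, and for any $q=2^e$,
\[
 E_q(j)=q^3\bigl(j/q+\phi_0(j/q)\bigr)\quad(0\le j\le q),\qquad
 E_q(j)=q^3\quad(j\ge q).
\]
\end{mainresult}

By \cite{Mon08}, the theorem gives the multiplicity
$\frac43+\frac5{14\sqrt7}$ for the hypersurface above. Truong also deduces
from it an explicit transcendental multiplicity \cite[Theorem~6]{Tru}. We do
not revisit these applications.

Let $C$ be the nodal cubic $h=0$ and $B$ its homogeneous coordinate ring.
The difference $E_q(j+1)-E_q(j)$ is the colength of an ideal $J_{q,j}$ of
$B$. Following Brenner and Trivedi \cite{Bre,Tri}, one can study such a
colength through the syzygy bundle of the ideal. Bundles on $C$ were
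classified by Drozd and Greuel \cite{DG}, and their Frobenius pullbacks were
found by Burban \cite{Bur}. Monsky applied these results to the
Hilbert--Kunz functions of ideals of $B$ \cite{M11}. This takes care of the
passage from $J_{q,j}$ to $J_{2q,2j}$, which replaces the bundle by its
Frobenius pullback. The difficulty is the passage to $J_{2q,2j+1}$, which is
a colon operation.

Truong's proof, the only earlier one we know, has two main parts. He
computes two colon operations on a family of bundles called cycles, by
writing down generators and syzygies of the colon ideals in a model case
\cite[Section~3]{Tru}. One of the operations leads out of the family. To
close the recursion he proves a comparison theorem for colengths, using
duality on the thickened curves $h^j=0$ \cite[Section~2]{Tru}. We keep his
cycles. We also keep the plan of following colon ideals up to an
equivalence, which goes back to Monsky and Teixeira \cite{MT}.

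Our observation is that the colon ideals need not be computed. Let $\Omega$
send a bundle on $C$ to the bundle of syzygies of its module of sections.
Up to twists and split summands $\Omega$ is an involution, because $B$ is a
hypersurface. We show that
\[
 (q,j)\mapsto(2q,2j)\ \text{ acts by }F^*,\qquad
 (q,j)\mapsto(2q,2j+1)\ \text{ acts by }\Omega F^*\Omega .
\]
The reason is that the first step applies Frobenius to generators of the
ideal, and the second applies it to cohomology classes whose common
annihilator is the ideal. Frobenius pullback of a cycle is immediate, so it
remains to apply $\Omega$ to a cycle. This is a short calculation with
binary forms. It determines the bundle of every $J_{q,j}$, so we need
neither a comparison theorem nor any sheaf on a thickening of $C$.

Section~\ref{sec:colon} proves the conjugation formula.
Section~\ref{sec:cycles} computes the syzygies and the Hilbert functions of
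cycles. Section~\ref{sec:proof} matches the outcome with \eqref{rules}. No
result of \cite{Tru} is used.

\section{Colon ideals and the syzygy involution}\label{sec:colon}

Field extensions do not change $E_q(j)$, so we take $k=\mathbb F_2$. Let
$P=k[x,y,z]$, $\m=(x,y,z)$, $B=P/(h)$ and $C=\operatorname{Proj}B$, and let
$F\colon C\to C$ be the Frobenius morphism. The ring $P$ is free of rank
eight over its subring of squares. Hence, for ideals $I,K\subseteq P$,
\begin{equation}\label{flat}
 (I:K)^{[2]}=I^{[2]}:K^{[2]},\qquad \ell(P/I^{[2]})=8\,\ell(P/I).
\end{equation}

\subsection{Syzygy bundles}

For a vector bundle $V$ on $C$ put $\Gamma_*V=\bigoplus_dH^0(C,V(d))$, so
that $\Gamma_*\OO_C=B$. Call a bundle \emph{split} if it is a direct sum of
twists $\OO_C(d)$. We write $V\sim V'$ if
$V\oplus\mathcal L\cong V'(a)\oplus\mathcal L'$ for some integer $a$ and
some split bundles $\mathcal L,\mathcal L'$. This equivalence relation is
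preserved by $F^*$.

Let $M$ be either a module $\Gamma_*V$ or a homogeneous ideal of finite
colength in $B$. Choose a surjection $G\to M$ from a graded free $B$-module
of finite rank, and let $S(M)$ be the sheaf associated with the kernel. It
is a vector bundle, and the kernel equals $\Gamma_*S(M)$ since $\Gamma_*$ is
left exact. By Schanuel's lemma, $S(M)$ is well defined up to $\sim$. Put
\[
 \Omega V=S(\Gamma_*V).
\]
The class of $\Omega V$ depends only on the class of $V$. The next lemma is
Eisenbud's periodicity \cite{Eis}.

\begin{lemma}\label{involution}
For every vector bundle $V$ on $C$ we have $\Omega\Omega V\sim V$.
\end{lemma}
\begin{proof}
The finitely generated module $M=\Gamma_*V$ has
$H^0_\m(M)=H^1_\m(M)=0$. By the Auslander--Buchsbaum formula it has a graded
free resolution $0\to Q_1\to Q_0\to M\to0$ over $P$. Since
$\operatorname{Tor}_1^P(M,B)=M(-3)$, reduction modulo $h$ gives an exact
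sequence
\[
 0\longrightarrow M(-3)\longrightarrow Q_1/hQ_1\longrightarrow Q_0/hQ_0
 \longrightarrow M\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The conjugation formula}

Let $J\subseteq B$ be a homogeneous ideal of finite colength, and let
$I\subseteq P$ be its preimage. Besides $J^{[2]}=(I^{[2]}+(h))/(h)$ we
consider
\[
 J^{\langle2\rangle}=(I^{[2]}:h)/(h).
\]
This ideal is the corner power studied by Vraciu \cite{Vra}. The proof below
combines two familiar devices: the description of Frobenius on the local
cohomology of a hypersurface that lies behind Fedder's criterion \cite{Fed},
and a maximal Cohen--Macaulay approximation of $J$ in the sense of
\cite{AB}. We construct both directly.

\begin{proposition}\label{conjugation}
We have $S(J^{[2]})\sim F^*S(J)$ and
$S(J^{\langle2\rangle})\sim\Omega F^*\Omega\,S(J)$.
\end{proposition}
\begin{proof}
Homogeneous generators of $J$ give an exact sequence of bundles
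\begin{equation}\label{row}
 0\longrightarrow S(J)\longrightarrow\bigoplus_i\OO_C(-d_i)
 \longrightarrow\OO_C\longrightarrow0 .
\end{equation}
It is locally split, so its pullback by $F$ is exact. The pullback is the
sequence given by the squares of the generators, and the first formula
follows.

For the second, put $H=\bigoplus_dH^1(C,\OO_C(d))$. The sequence
$0\to\OO_{\PP^2}(-3)\xrightarrow{h}\OO_{\PP^2}\to\OO_C\to0$ identifies $H$,
up to a shift, with the kernel of $h$ on
$\bigoplus_dH^2(\PP^2,\OO(d))=H^3_\m(P)$. The \v Cech class $[a/(xyz)^q]$ in
the latter module has annihilator $\m^{[q]}:a$. Because
$(hf)^2=h\cdot hf^2$, Frobenius pullback acts on $H$ by
\[
 F^*[a/(xyz)^q]=[ha^2/(xyz)^{2q}].
\]
Choose $q$ with $\m^{[q]}\subseteq I$, and let $a_1,\dots,a_l$ be
homogeneous generators of $K=\m^{[q]}:I$. The ring $P/\m^{[q]}$ is Artinian
Gorenstein, so $I=\m^{[q]}:K$. Thus the classes $\xi_i=[a_i/(xyz)^q]$ have
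common annihilator $I$, and in particular they lie in $H$. By \eqref{flat},
the classes $F^*\xi_i$ have common annihilator
$\m^{[2q]}:hK^{[2]}=I^{[2]}:h$.

Regard $\xi_i$ as an element of
$\operatorname{Ext}^1(\OO_C,\OO_C(n_i))$, and form the extension
\[
 0\longrightarrow\bigoplus_i\OO_C(n_i)\longrightarrow X
 \longrightarrow\OO_C\longrightarrow0
\]
with class $(\xi_i)_i$. Its connecting map $B\to\bigoplus_iH(n_i)$ sends $b$
to $(b\xi_i)_i$, so it has kernel $J$. We obtain an exact sequence
$0\to G'\to\Gamma_*X\to J\to0$ with $G'$ free. Take a surjection $G\to J$
with $G$ free and lift it to $\Gamma_*X$. Then $G'\oplus G\to\Gamma_*X$ is
onto, and its kernel projects isomorphically to the kernel of $G\to J$.
Hence $S(J)\sim\Omega X$, and $X\sim\Omega S(J)$ by
Lemma~\ref{involution}.

The bundle $F^*X$ is the extension with class $(F^*\xi_i)_i$. The same
argument therefore gives $S(J^{\langle2\rangle})\sim\Omega F^*X$.
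\end{proof}

\section{Cycles and their syzygies}\label{sec:cycles}

So far the node has played no role. We now use it to describe a family of
bundles that contains $S(\m B)$ and on which $F^*$ and $\Omega$ can both be
computed.

\subsection{Binary forms and cycles}

For a form $f\in k[u,v]$ put $f^+=f(1,0)$ and $f^-=f(0,1)$. Forms of
negative degree are zero. The substitution
\[
 x=u^2v,\qquad y=uv^2,\qquad z=u^3+v^3
\]
embeds $B$ in $k[u,v]$. Since $\dim B_d=3d$ for $d\ge1$, it gives
\begin{equation}\label{ring}
 B_d=\{f\in k[u,v]_{3d}: f^+=f^-\}.
\end{equation}
Let $W_i$ be the span of the binary forms of degree congruent to $i$ modulo
three. Then
\begin{equation}\label{veronese}
 W_0=B+Bu^3=B+Bv^3,\qquad W_2=Bu^2+Buv+Bv^2 .
\end{equation}
The first formula follows from \eqref{ring}. For the second, subtract
multiples of $z^du^2$ and $z^dv^2$ from a form of degree $3d+2$ to land in
$uvW_0=Buv+Bxu^2$.

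The curve $C$ is $\PP^1$ with $[1:0]$ and $[0:1]$ identified. A vector
bundle on $C$ is therefore a bundle on $\PP^1$ together with an isomorphism
between its fibers at these points (see \cite{DG}). We trivialize
$\OO_{\PP^1}(a)$ by $u^a$ at the first point and by $v^a$ at the second. In
these frames $\OO_C(1)$ is $\OO_{\PP^1}(3)$ glued by the identity.

For $L\ge1$ and $n\ge0$, the \emph{cycle} $\Ccal(L,n)$ is
$\OO_{\PP^1}(-n)^L\oplus\OO_{\PP^1}(-2n)^L$ glued by the cyclic permutation
of its $2L$ summands. It is the bundle denoted $\Ccal_L(n,2n)$ in
\cite{Tru}. Explicitly, an element of degree $d$ of
$M(L,n)=\Gamma_*\Ccal(L,n)$ is a tuple $(f_1,\dots,f_L,g_1,\dots,g_L)$ of
binary forms with $\deg f_i=3d-n$, $\deg g_i=3d-2n$ and
\begin{equation}\label{match}
 f_i^-=f_{i+1}^+,\quad g_i^-=g_{i+1}^+\quad(1\le i<L),\qquad
 f_L^-=g_1^+,\quad g_L^-=f_1^+ .
\end{equation}
Pullback by $F$ doubles the degrees on $\PP^1$, takes frames to frames, and
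squares the entries of the gluing matrix. Hence, as in \cite{Bur},
\begin{equation}\label{pullback}
 F^*\Ccal(L,n)\cong\Ccal(L,2n).
\end{equation}
The starting point of the induction is the following fact, which also
appears in \cite[Section~4.1]{Tru}.

\begin{lemma}\label{initial}
We have $S(\m B)\sim\Ccal(1,1)$.
\end{lemma}
\begin{proof}
Suppose that $xc_1+yc_2+zc_3=0$ with $c_i\in k[u,v]_{3d}$. Then $c_3=uvg$
for a form $g$, and $u(c_1+u^2g)=v(c_2+v^2g)$. So the solutions are
\[
 (c_1,c_2,c_3)=(vf+u^2g,\ uf+v^2g,\ uvg),\qquad
 \deg f=3d-1,\quad\deg g=3d-2 .
\]
By \eqref{ring}, the three entries lie in $B$ exactly when $f^-=g^+$ and
$g^-=f^+$.
\end{proof}

\subsection{The syzygy bundle of a cycle}

\begin{proposition}\label{syzygy}
For all $r\ge0$, up to $\sim$, the involution $\Omega$ exchanges
\[
 \Ccal(L,3r+1)\longleftrightarrow\Ccal(L-1,3r+2)\quad(L\ge2),\qquad
 \Ccal(1,3r+1)\longleftrightarrow\Ccal(1,3r).
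\]
\end{proposition}
\begin{proof}
Put $n=3r+1$. By Lemma~\ref{involution} it suffices to compute the syzygies
of $M(L,n)$. In this module $f_i\in W_2$ and $g_i\in W_1$. Consider the
formulas
\begin{equation}\label{cover}
 f_i=u^2a_{i-1}+uv\,b_i+v^2a_i,\qquad
 g_i=u\,\alpha_{i-1}+u^2v^2\beta_i+v\,\alpha_i\qquad(1\le i\le L),
\end{equation}
in which
\[
 a_0=z^r\alpha_L,\qquad a_L=z^r\alpha_0,\qquad\beta_1=\beta_L=0,
\]
and the remaining coefficients range freely over $B$. When $L=1$, we replace
$b_1$ by $b+u^3c$, with $b$ and $c$ ranging freely over $B$. The conditions
\eqref{match} hold by \eqref{ring}, and $\deg a_i-\deg\alpha_i=3r$ when
$\deg f_i-\deg g_i=n$. Thus \eqref{cover} defines a graded map $\pi$ from a
free $B$-module to $M(L,n)$.

\smallskip\noindent\emph{Surjectivity.}
Let $N$ be the image of $\pi$. Write $\be_i$ and $\be_i'$ for the unit
vectors in the positions of $f_i$ and $g_i$. The $2L$ values in
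\eqref{match} of any homogeneous element can be reproduced by taking for
$a_1,\dots,a_{L-1},\alpha_0,\dots,\alpha_L$ either zero or powers of $z$. So
it suffices to show that $N$ contains $uvW_0\be_i$ and $uvW_2\be_i'$ for all
$i$.

The coefficients $b_i$ give $uv\,\be_i\in N$. If $L=1$, the coefficient $c$
gives $u^4v\,\be_1\in N$. If $1\le i<L$, the coefficient $a_i$ gives
$v^2\be_i+u^2\be_{i+1}\in N$. Multiply this element by $x$ and by $y$. Since
$xv^2=y\,uv$ and $yu^2=x\,uv$, we find that $u^4v\,\be_{i+1}$ and
$uv^4\be_i$ lie in $N$. In all cases \eqref{veronese} gives
$uvW_0\be_i\subseteq N$ for $1\le i\le L$.

Next multiply the generator attached to $\alpha_i$ by $x$ and by $y$. The
first $L$ entries of the products lie in $uvW_0$ and can be discarded.
With $\be_0'=\be_{L+1}'=0$, it follows that $N$ contains
\[
 u^2v^2\be_i'+u^3v\,\be_{i+1}'\qquad\text{and}\qquad
 uv^3\be_i'+u^2v^2\be_{i+1}'\qquad(0\le i\le L).
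\]
The cases $i=L$ and $i=0$ give $u^2v^2\be_L'$ and $u^2v^2\be_1'$, and the
coefficients $\beta_i$ give the other $u^2v^2\be_i'$. The display now yields
every $u^3v\,\be_i'$ and $uv^3\be_i'$. By \eqref{veronese}, $\pi$ is onto.

\smallskip\noindent\emph{The kernel for $L\ge2$.}
Suppose that all $f_i$ and $g_i$ in \eqref{cover} vanish. Evaluating at
$(1,0)$ and $(0,1)$ and using \eqref{ring}, we see that $uv$ divides every
$a_i$ and $\alpha_i$. The equation $g_i=0$ then shows that $v^2$ divides
$\alpha_{i-1}$ and that $u^2$ divides $\alpha_i$. So there are binary forms
$p_i,w_i$ with
\[
 a_i=uv\,p_i,\qquad \alpha_i=u^2v^2w_i\qquad(1\le i\le L-1).
\]
In these terms the equations $g_i=0$ and $f_i=0$ say that
\begin{gather*}
 \alpha_0=uv^3w_1,\qquad\alpha_L=u^3v\,w_{L-1},\qquad
 \beta_i=uw_{i-1}+vw_i\quad(1<i<L),\\
 b_i=u^2p_{i-1}+v^2p_i\quad(1\le i\le L),\qquad\text{where }\
 p_0=z^ru^2w_{L-1},\quad p_L=z^rv^2w_1 .
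\end{gather*}
The only constraint on $p_1,\dots,p_{L-1},w_1,\dots,w_{L-1}$ is that all
these coefficients lie in $B$. For the $a_i$ and $\alpha_i$ this is
automatic, as they are multiples of $uv$. For the $\beta_i$ and $b_i$ it
means
\[
 w_i^-=w_{i-1}^+\quad(1<i<L),\qquad p_i^-=p_{i-1}^+\quad(1\le i\le L).
\]
Since $p_0^+=w_{L-1}^+$ and $p_L^-=w_1^-$, these are exactly the conditions
\eqref{match} for the tuple $(p_{L-1},\dots,p_1,w_{L-1},\dots,w_1)$. In
degree $d$ we have $\deg p_i=3d-n-4$ and $\deg w_i=3d-2n-5$. Hence
$\ker\pi\cong M(L-1,n+1)(-1)$.

\smallskip\noindent\emph{The kernel for $L=1$.}
As before, $g_1=0$ forces $uv$ to divide $\alpha_0$ and $\alpha_1$. It
therefore says that $\alpha_0=uv^2w$ and $\alpha_1=u^2vw$ for a binary form
$w$. The equation $f_1=0$ becomes $b=u^3c+z^{r+1}w$. Put $p=c+z^rw$, so that
\[
 b=u^3p+z^rv^3w,\qquad c=p+z^rw .
\]
Both lie in $B$ exactly when $p^+=w^-$ and $p^-=w^+$. In degree $d$ we have
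$\deg p=3d-n-5$ and $\deg w=3d-2n-4$. Hence $\ker\pi\cong M(1,n-1)(-2)$.
\end{proof}

\subsection{The change of colength under Frobenius}

The cycles that will occur as syzygy bundles of our ideals are, for
$m,r\ge0$,
\[
 V_{m,r}=\begin{cases}\Ccal(m+1,3r+1),&m\text{ even},\\
 \Ccal(m,3r+2),&m\text{ odd}.\end{cases}
\]
The next lemma could be extracted from \cite[Theorem~3.7]{M11}. We give the
direct count.

\begin{lemma}\label{defect}
Let $J\subseteq B$ be a homogeneous ideal of finite colength with
$S(J)\sim V_{m,r}$. Then
\[
 \ell(B/J^{[2]})-4\,\ell(B/J)=4m+2r+3 .
\]
\end{lemma}
\begin{proof}
Put $T=\exp(-\tau)$. For a bundle $V$, let $\lambda(V)$ be the constant term
of the Laurent expansion of $\sum_dh^0(V(d))T^d$ at $\tau=0$, minus
$\frac34\rk V$. Put $\delta(V)=\lambda(F^*V)-4\lambda(V)$. Both are additive
on direct sums. From $T/(1-T)^2=\tau^{-2}-\frac1{12}+O(\tau^2)$ we obtain
\begin{align}
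 \sum_dh^0(\OO_C(d-a))\,T^d&=T^a\bigl(3\tau^{-2}+\tfrac34+O(\tau)\bigr),
 \label{expO}\\
 \sum_d\max(3d-s,0)\,T^d&=T^{s/3}\bigl(3\tau^{-2}+\tfrac1{12}+O(\tau)\bigr)
 \qquad(3\nmid s).\label{expL}
\end{align}
Indeed, a shift of $d$ reduces to $a=0$ and $s=1,2$, where the sums are
$1+3T/(1-T)^2$, $(2+T)T/(1-T)^2$ and $(1+2T)T/(1-T)^2$.

By \eqref{expO} we have $\lambda(\OO_C(-a))=\frac32a^2$, so $\delta$
vanishes on split bundles. Taking sections in \eqref{row} gives the exact
sequence $0\to\Gamma_*S(J)\to\bigoplus_iB(-d_i)\to B\to B/J\to0$. The ranks
cancel, and so $\ell(B/J)=\lambda(S(J))-\frac32\sum d_i^2$. The pullback of
\eqref{row} gives $\ell(B/J^{[2]})=\lambda(F^*S(J))-6\sum d_i^2$ in the same
way. The number to be computed is therefore $\delta(S(J))$, and this equals
$\delta(V_{m,r}(-a))$ for some $a$.

Let $3\nmid n$, so that $3d-n$ and $3d-2n$ are never zero. The equations
\eqref{match} impose $2L$ independent conditions when both degrees are
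positive, and $L+1$ when only the first is. Thus
\[
 \dim M(L,n)_d=L\max(3d-n,0)+L\max(3d-2n,0)-\mathbf 1_{n<3d<2n}.
\]
Let $\kappa(n)$ be the number of integers $d$ with $n<3d<2n$, so that
$\kappa(3r+1)=r$ and $\kappa(3r+2)=r+1$. By \eqref{expL},
\[
 \lambda\bigl(\Ccal(L,n)(-a)\bigr)
 =\tfrac16L\bigl((n+3a)^2+(2n+3a)^2\bigr)-\tfrac43L-\kappa(n).
\]
Pullback by $F$ doubles $n$ and $a$, so
$\delta(\Ccal(L,n)(-a))=4L+4\kappa(n)-\kappa(2n)$. For $(L,n)=(m+1,3r+1)$
and for $(L,n)=(m,3r+2)$ we have $\kappa(2n)=2r+1$, and the value is
$4m+2r+3$.
\end{proof}

\section{The dyadic recursion and Monsky's formula}\label{sec:proof}

We now let the binary digits of $j$ act on the bundles $V_{m,r}$. Define two
maps on pairs of nonnegative integers by
\begin{equation}\label{states}
\begin{array}{c|cc}
 &\sigma_0(m,r)&\sigma_1(m,r)\\ \hline
 m=0&(1,2r)&(0,2r)\\
 m>0\text{ even}&(m+1,2r)&(m-1,2r+1)\\
 m\text{ odd}&(m-1,2r+1)&(m+1,2r).
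\end{array}
\end{equation}
For $q=2^e$ and $0\le j<q$, define a pair $\mu(q,j)$ by
\[
 \mu(1,0)=(0,0),\qquad \mu(2q,2j+i)=\sigma_i\,\mu(q,j)\quad(i=0,1),
\]
and put $I_{q,j}=(\m^{[q]}:h^j)+(h)$ and $J_{q,j}=I_{q,j}/(h)$.

\begin{theorem}\label{bundles}
For $q=2^e$ and $0\le j<q$ we have $S(J_{q,j})\sim V_{\mu(q,j)}$.
\end{theorem}
\begin{proof}
By \eqref{flat} we have $I_{q,j}^{[2]}=(\m^{[2q]}:h^{2j})+(h^2)$. Also
$(K+(h^2)):h=(K:h)+(h)$ for every ideal $K$. Hence
\begin{equation}\label{digits}
 J_{2q,2j}=J_{q,j}^{[2]},\qquad J_{2q,2j+1}=J_{q,j}^{\langle2\rangle}.
\end{equation}
The case $q=1$ is Lemma~\ref{initial}. By Proposition~\ref{conjugation} and
induction, it remains to check that
\[
 F^*V_{m,r}\sim V_{\sigma_0(m,r)},\qquad
 \Omega F^*\Omega\,V_{m,r}\sim V_{\sigma_1(m,r)} .
\]
The first formula is \eqref{pullback}. For the second we abbreviate
$\Ccal(L,n)$ to $(L,n)$ and apply Proposition~\ref{syzygy}, then
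\eqref{pullback}, then Proposition~\ref{syzygy} again:
\[
\begin{array}{c|cccc}
 &V_{m,r}&\Omega V_{m,r}&F^*\Omega V_{m,r}&\Omega F^*\Omega V_{m,r}\\ \hline
 m=0&(1,3r+1)&(1,3r)&(1,6r)&(1,6r+1)\\
 m>0\text{ even}&(m+1,3r+1)&(m,3r+2)&(m,6r+4)&(m-1,6r+5)\\
 m\text{ odd}&(m,3r+2)&(m+1,3r+1)&(m+1,6r+2)&(m+2,6r+1).
\end{array}
\]
The last column lists $V_{0,2r}$, $V_{m-1,2r+1}$ and $V_{m+1,2r}$, as
required.
\end{proof}

For $r=0$ and $m\ge2$, the last column recovers the cycles that Truong
obtained from explicit generators of colon ideals \cite[Theorem~3.4]{Tru}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $j\ge q$, then $h^j\in\m^{[q]}$ and $E_q(j)=q^3$. Let $0\le j<q$, and
write $\mu(q,j)=(m,r)$. Multiplication by $h^j$ identifies $P/I_{q,j}$ with
$(\m^{[q]},h^j)/(\m^{[q]},h^{j+1})$, so
\[
 \ell(B/J_{q,j})=E_q(j+1)-E_q(j).
\]
By \eqref{flat} we have $E_{2q}(2j)=8E_q(j)$, and this also holds for $j=q$.
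Lemma~\ref{defect}, Theorem~\ref{bundles} and \eqref{digits} give
$\ell(B/J_{2q,2j})-4\,\ell(B/J_{q,j})=4m+2r+3$, that is,
\begin{equation}\label{recurrence}
 E_{2q}(2j+1)-4E_q(j)-4E_q(j+1)=4m+2r+3 .
\end{equation}
These relations determine all $E_q(j)$ with $0\le j\le q$ from $E_1(0)=0$
and $E_1(1)=1$.

Put $\Psi(t)=t+\phi_0(t)$ and $E'_q(j)=q^3\Psi(j/q)$. Clearly $E'_1(0)=0$,
$E'_1(1)=1$ and $E'_{2q}(2j)=8E'_q(j)$. It remains to prove
\eqref{recurrence} for $E'$. The functions
$\psi_{q,j}(t)=q^3\Psi((j+t)/q)$ satisfy
$\psi_{2q,2j+i}=8T_i\psi_{q,j}$. Write $\equiv$ for equality modulo affine
functions of $t$, a relation preserved by $T_0$ and $T_1$. We have
$8T_i\epsilon\equiv2\epsilon$. Comparing \eqref{rules} with \eqref{states},
we find for every pair $(m,r)$ that
\[
 8T_i(\phi_m+r\epsilon)\equiv\phi_{m'}+r'\epsilon,
 \qquad\text{where }(m',r')=\sigma_i(m,r).
\]
As $\psi_{1,0}\equiv\phi_0$, induction gives
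$\psi_{q,j}\equiv\phi_m+r\epsilon$ for $(m,r)=\mu(q,j)$.

Apply the functional $\psi\mapsto8\psi(1/2)-4\psi(0)-4\psi(1)$, which kills
affine functions. On $\psi_{q,j}$ it gives
$E'_{2q}(2j+1)-4E'_q(j)-4E'_q(j+1)$. On $\epsilon$ it gives $2$. On $\phi_m$
it gives $4m+3$, by the first column of \eqref{rules} at $t=1$. Thus $E'$
satisfies \eqref{recurrence}, and $E'=E$.
\end{proof}

For example, the pairs $\mu(4,j)$ for $j=0,1,2,3$ are $(0,1)$, $(2,0)$,
$(1,0)$, $(0,0)$. From the values $0,35,56,63,64$ of $E_4$,
equation~\eqref{recurrence} gives $E_8(j)=145,375,483,511$ for $j=1,3,5,7$.

\end{document}
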